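# What partial randomness buys: instance-optimal heavy hitters and a universal algorithm for data streams

Claude

*Autonomous unpublished manuscript*

## Abstract

In a stream of at most $n$ items in arbitrary order, CountSketch and its successors find an item of frequency $j$ in space roughly $F_2/j^2$, where $F_2=\sum_u f_u^2$. Velusamy and Yu [2025] introduced *partially random order* streams for this problem, in which some items are placed at random and an adversary places the rest. They saved a logarithmic factor when the heavy hitters are the random items.

We determine the space complexity up to polylogarithmic factors, for every frequency vector and every choice of the random items. To find an item of frequency $j$ among lighter items, the space that is necessary and sufficient is
$$1+\frac1{j^2}\Big(\sum_{u\text{ random}}f_u+\sum_{u\text{ adversarial}}f_u^2\Big),$$
where the sums run over the lighter items. The placement of the heavy hitter itself does not enter. Our algorithm is not told which items are random, and our lower bound allows multiple passes. The bound can be constant on streams where the $\ell_2$ guarantee needs space $\sqrt n$.

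We then prove a universality theorem. Suppose that the items of frequency at least $\tau$ are the random ones. This covers random order, adversarial order and the setting of Velusamy and Yu. A single one-pass algorithm, which does not know $\tau$, matches every $p$-pass, $S$-bit algorithm for every stable symmetric statistic of the frequencies, using $pS\cdot\mathrm{polylog}\,n$ bits.

## 1 Introduction

The heavy hitters problem asks for the most frequent items of a stream. It is also the main subroutine in algorithms for frequency moments [IW05], general frequency sums [BO10] and symmetric norms [BBC+17].

For streams in arbitrary order, Misra and Gries [MG82] find the items of frequency at least $j$ with $n/j$ counters. CountSketch [CCF04] finds all items with $f_u^2\ge\phi F_2$ in $O(\phi^{-1}\log^2 n)$ bits. For insertion-only streams, CountSieve [BCIW16] and BPTree [BCI+17] lowered this to $O(\phi^{-1}\log(1/\phi)\log n)$ bits.

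Random order helps in two ways. Braverman, Garg and Woodruff [BGW20] removed the factor $\log(1/\phi)$ for a large range of $\phi$. Much earlier, Demaine, López-Ortiz and Munro [DLM02] showed that about $n/j^2$ counters suffice, however large $F_2$ is. Lovett and Zhang [LZ23] and Braverman et al. [BGL+24] proved matching lower bounds for the *needle problem*, in which one item is planted among uniform samples from a large domain.

Velusamy and Yu [VY25] asked how much of the order has to be random. They obtained the bound of [BGW20] when only the heavy hitters are randomly placed, given $F_2$ and a random oracle. We study the general form of their question: *how does the space complexity depend on which items are randomly placed?*

### 1.1 Our results

Give each item $u$ the *weight* $w_u=f_u$ if it is randomly placed and $w_u=f_u^2$ if it is adversarially placed. Put
$$N(j)=\#\{u:f_u\ge j\},\qquad M(j)=\sum_{u:\,f_u<j}w_u .$$
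A stream is *$\tau$-random* if its random items are those of frequency at least $\tau$. Thus $\tau=1$ is random order, $\tau=\infty$ is adversarial order, and $\tau=\sqrt{\phi F_2}$ is the setting of [VY25]. Throughout, $0<\epsilon\le1/10$. Formal definitions are in Section 3.

**Theorem 1.1 (Heavy hitters).** *For every $j>0$ and $s\ge1$ there is a one-pass algorithm that uses $s\cdot\mathrm{poly}(\epsilon^{-1}\log n)$ bits and outputs a list of items, each with a counter that is at most its frequency. On every partially random stream, with high probability, if*
$$N((1-\epsilon)j)+M(j)/j^2\le s,$$
*then the list contains every item $u$ with $f_u\ge j$. If $u$ is random, or the stream is $\tau$-random for some $\tau$, the counter of $u$ is at least $(1-\epsilon)f_u$.*

The algorithm needs no random oracle. It is not told the stream length, $F_2$, or which items are random. Since $M(j)\le F_2$, it contains the $\ell_2$ guarantee. A second pass gives exact frequencies.

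The bound is optimal on every instance, and not only in the worst case.

**Theorem 1.2 (Lower bound).** *Fix any frequencies $f_u\le j/2$ with $j+\sum_u f_u\le n$, and declare each item random or adversarial. Let $M$ be their total weight. There is a partially random stream consisting of these items, further items of frequency at most $j/2$ and total weight at most $M$, and one random item of frequency $j$, with the following property. Every $p$-pass, $S$-bit algorithm that outputs the last item with probability $2/3$ has*
$$pS=\Omega\big(M/(j^2\log^5n)\big).$$

For example, take $\sqrt n$ items of frequency $\sqrt n$ and one of frequency $2\sqrt n$. If the light items are random, polylogarithmic space suffices wherever the heavy item is placed (with a second pass to select it from the list). If only the heavy item is random, $\widetilde\Omega(\sqrt n)$ space is needed. So polynomial savings come from the randomness of the light items.

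The *profile* of a stream is the multiset of its nonzero frequencies. Two profiles $f,f'$ are *$\epsilon$-close* if $N_f(x)\le(1+\epsilon)N_{f'}(x/(1+\epsilon))$ for all $x>0$, and the same holds with $f$ and $f'$ exchanged. Our last theorem says that one algorithm learns everything about the profile that any algorithm of comparable space can learn.

**Theorem 1.3 (Universal algorithm).** *For every $s\ge1$ there is a one-pass algorithm that uses $s\cdot\mathrm{poly}(\epsilon^{-1}\log n)$ bits and outputs a profile $\tilde f$ with the following property. For every $\tau$ and every $\tau$-random stream with profile $f$, with high probability there are $\tau$-random streams $X,\tilde X$ of length at most $2n$ such that:*

1. *the profile of $X$ is always $\epsilon$-close to $f$, and that of $\tilde X$ is always $\epsilon$-close to $\tilde f$;*
2. *for every $p$-pass, $S$-bit algorithm with $pS\le s$, its outputs on $X$ and $\tilde X$ are within total variation distance $1/10$.*

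**Corollary 1.4.** *Let $\Phi$ be a positive function of the profile that changes by a factor of at most $1+\delta$ between $\epsilon$-close profiles. Suppose some $p$-pass, $S$-bit algorithm approximates $\Phi$ within a factor $\alpha$, with probability $2/3$, on all $\tau$-random streams of length at most $2n$. Then with $s=pS$, the value $\Phi(\tilde f)$ approximates $\Phi(f)$ within a factor $\alpha^2(1+\delta)^2$ with high probability.*

The hypothesis holds with $\delta=O(\epsilon)$ for every symmetric norm, by Ky Fan's dominance principle. It also holds for $\sum_u\varphi(f_u)$ when $\varphi$ is nondecreasing and $\varphi(\lambda x)\le\lambda^{O(1)}\varphi(x)$ for $\lambda\ge1$, and for products and ratios of such statistics. For all of them, and for every $\tau$, $p$ passes save at most a factor $p\cdot\mathrm{poly}(\epsilon^{-1}\log n)$ in space. The characterizations in [BO10, BBC+17] treat sums and norms in adversarial order.

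We do not optimize the polylogarithmic factors, and for the $\ell_2$ guarantee those of [BCI+17, VY25] are smaller. Theorem 1.3 says nothing about problems that separate close profiles, such as testing whether all frequencies are even.

## 2 Technical overview

### 2.1 Warmup: sample and check

Sample each occurrence with probability about $1/j$, and keep the sampled item while it recurs at the rate of an item of frequency $j$. A lighter item $v$ is sampled about $f_v/j$ times. If it is random, it is rejected each time after about a $1/j$ fraction of the stream. If it is adversarial, it can keep pace for an $f_v/j$ fraction. The average memory is therefore about $\sum_v w_v/j^2$. The adversarial half of this calculation appears in [VY25].

The adversary can, however, concentrate both the load and the heavy hitter in a short interval. We handle this with a ladder of queues, one for each dyadic value of a sample's count. A sample is evicted only by later arrivals to its own queue. Double counting then shows that many occurrences of the heavy hitter are safe starting points, wherever they lie. Holding sampled items goes back to [EV02], and related eviction rules appear in [BO13, JWZ24].

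### 2.2 The lower bound

We add a little padding that resembles the dominant class of light items, and show that it hides one more item of frequency $x$. As in [LZ23], we put the pieces of that item in disjoint time windows, and show that each piece leaves little information in the memory.

The usual Hellinger argument bounds the distinguishing advantage by the *square root* of the total information. We need a bound that is *linear* in the information, since universality requires hiding many items one after another. For two-party disjointness such bounds are known [BM13, GW16]. We prove a linearization lemma for any number of windows: the effect of the whole item is the sum of the effects of its pieces, up to an error linear in the information. The padding is designed to cancel that sum.

### 2.3 Universality

Subsampling the universe, as in [IW05], lets us estimate $N(x)$ unless $M(x)\gg sN(x)x^2$. In that case the lower bound hides the items of frequency $x$ from every algorithm.

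## 3 Preliminaries

### 3.1 Problem definitions

Items come from a universe $U$ with $3n\le|U|\le\mathrm{poly}(n)$. Input streams have length $m\le n$, and the algorithm knows only $n$. "With high probability" means with probability $1-n^{-c}$ for any desired constant $c$. We assume $\epsilon\ge1/n$, since otherwise the stream can be stored.

**Definition 3.1 (Partially random streams).** Fix $m$ and a multiset $\mathcal R$ of size at most $m$. Its elements are put in uniformly random distinct positions of $[m]$. An adversary, who sees these positions but not the algorithm's coins, fills the other positions with items not in $\mathcal R$. The items of $\mathcal R$ are *random* and the others are *adversarial*. Mixtures over $(m,\mathcal R)$ are allowed.

Any random item may also be regarded as adversarial. In [VY25] the adversary's multiset is fixed in advance as well. Theorem 1.1 covers that model, and Remark 6.7 proves Theorem 1.2 in it. In Theorem 1.3 and Corollary 1.4, the competing algorithms face the adversary of Definition 3.1. The two models agree for $\tau\in\{1,\infty\}$.

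In lower bounds, all passes see the same order and $S\ge\log n$. The algorithm has unlimited computation and free access to a random string, and any position counter is part of its memory.

### 3.2 Concentration and information bounds

**Fact 3.2** ([Hoe63, BR94]). *Let $k\ge C\delta^{-2}\log n$, where $0<\delta<1$ and $C$ is a large constant. Let $X$ be hypergeometric, or a sum of $\Theta(\log n)$-wise independent variables in $[0,1]$. With high probability, $|X-\mathbb EX|\le\delta\max(\mathbb EX,k)$.*

Write $h^2(P,Q)=\|\sqrt P-\sqrt Q\|_2^2\le2$. The distance $h$ is a metric and obeys data processing. Since $h^2$ is at most the Kullback–Leibler divergence,
$$\mathbb E_Y\,h^2\big(\mathrm{law}(\Pi\mid Y),\mathrm{law}(\Pi)\big)\le I(Y;\Pi).\tag{1}$$
For a uniform bit $Y$, the triangle inequality then bounds $h^2$ between the two conditional laws by $4I(Y;\Pi)$.

## 4 Streaming algorithm for detecting an isolated heavy hitter

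Fix positive integers $j,K,W$ with $\epsilon j\ge\max(8K,32)$. Let $2^L$ be the largest power of two that is at most $\epsilon j/4$, so that $2^L>\epsilon j/8\ge K$. Put
$$q=\frac{32}{\epsilon j},\qquad Q=\lceil2^{14}(L+1)K/\epsilon^2\rceil .$$

> **Algorithm 1 (Ladder).**
> **Input:** a stream and a set $V$ of items.
> 1. At each occurrence of an item $v\in V$, increment the count of every stored token of $v$. Then, with probability $q$, create a new token of $v$ with count $1$.
> 2. A token *enters level $l$*, for $0\le l\le L$, when its count becomes $2^l$.
> 3. Delete a token at level $l<L$ once $Q$ later tokens have entered level $l$. At level $L$, keep only the first $Q$ tokens to enter.
> 4. Delete a token if its count is below $K$ after the $W$ stream positions starting at its creation.
>
> **Output:** the tokens at level $L$, with their counts.

The algorithm stores at most $(L+1)Q$ tokens. Call an occurrence *dense* if its item occurs at least $K$ times in the $W$ positions starting there. Call an item *sparse* if none of its occurrences is dense. Put $w'_v=f_v$ for sparse $v$, and $w'_v=f_v^2$ otherwise.

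**Lemma 4.1.** *Fix any stream. Let $u\in V$ have $f_u\ge j$ and occur at positions $t_1<t_2<\cdots$. Suppose $\sum_{v\in V\setminus\{u\}}w'_v\le j^2$. Let $A\subseteq[j-2^L]$ consist of at least $\epsilon j/8$ indices $a$ for which $t_a$ is dense. With probability at least $1/2$, the output contains a token created at $t_a$ for some $a\in A$.*

*Proof.* Consider only the prefix ending at $t_j$. Call an occurrence *$l$-eligible* if a token created there would enter level $l$ within this prefix, were Step 3 omitted. Let $X_l$ be the number of $l$-eligible occurrences.

By Step 4, a sparse item has $l$-eligible occurrences only if $2^l<K$. Any item has them only if $f_v\ge2^l$. So each $v\ne u$ contributes at most $Kw'_v/2^l$ to $X_l$. The item $u$ contributes at most $j\le j^2/2^l$. Hence
$$X_l\le2Kj^2/2^l .$$

A token created at $t_a$, with $a\in A$, survives Step 4. Unless it is evicted, it stays at level $l<L$ during $[t_{a+2^l-1},t_{a+2^{l+1}-1}]$. Let $Y_a$ count the pairs consisting of a level $l<L$ and an $l$-eligible occurrence whose token would enter level $l$ during this interval.

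For fixed $l$, each position lies in at most $2^{l+1}$ of these intervals. Thus
$$\sum_{a\in A}Y_a\le\sum_{l<L}2^{l+1}X_l\le4LKj^2 .$$
So at least half of the indices in $A$ have $Y_a\le64LKj/\epsilon$. Call them *good*. There are at least $\epsilon j/16$ good indices, so one of them is sampled with probability at least $1-e^{-2}$.

Condition on the first good index $a$ that is sampled. Every other occurrence is still sampled with probability at most $q$. Count the other tokens that enter a level while our token is there, or enter level $L$ within the prefix. Their expected number is at most
$$qY_a+qX_L\le2^{11}LK/\epsilon^2+2^9K/\epsilon^2\le Q/8 .$$
With probability at least $7/8$ there are fewer than $Q$ of them, and our token is output. Finally, $(1-e^{-2})\cdot7/8>1/2$. ∎

## 5 Streaming algorithms for heavy hitters and profiles

### 5.1 Proof of Theorem 1.1

Rounding up, assume that $j$ is an integer. Hash the items into $\lceil4s\rceil$ buckets with a pairwise independent function. Let $K_0=\lceil C\epsilon^{-2}\log n\rceil$.

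- If $\epsilon j<8K_0$, count the first $j^2+1$ distinct items of each bucket exactly.
- Otherwise, run Algorithm 1 on each bucket with $(K,W)=(1,1)$, and also with $K=K_0$ and each $W=\lceil(1+\epsilon/10)^i\rceil\le2K_0n$.

Repeat $O(\log n)$ times independently. Output all items found, each with its largest count. The space is as claimed, and no count exceeds the true frequency.

Fix $u$ with $f_u\ge j$. By Markov's inequality, with probability at least $3/4$ the other items in its bucket all have frequency below $(1-\epsilon)j$ and have total weight at most $j^2$. Assume this. In the first case, the bucket has at most $j^2+1$ items, so $u$ is counted exactly.

In the second case, one of the values of $W$ satisfies
$$\frac{K_0m}{(1-\epsilon/2)j}\le W\le\frac{K_0m}{(1-3\epsilon/4)j}.$$
Consider this $W$, with $K=K_0$. In any $W$ consecutive positions, a random item of frequency below $(1-\epsilon)j$ is expected at most $(1-\epsilon/4)K$ times. A random item of frequency at least $j$ is expected at least $(1+\epsilon/2)K$ times.

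By Fact 3.2 and a union bound, with high probability over the order, items of the first kind are all sparse. Likewise, items of the second kind occur at least $K$ times in every such window. So $w'_v\le w_v$ for the other items of the bucket, and it remains to choose $A$ in Lemma 4.1.

*Any placement of $u$.* If $a\le j-2^L$ and $t_a$ is not dense, then $t_{a+K-1}-t_a\ge W$. These differences sum to at most $Km$. So at most $Km/W\le(1-\epsilon/2)j$ such indices are not dense. At least $\epsilon j/4$ are dense, and we take them as $A$.

*Random $u$.* Every $t_a$ with $a\le j-2^L$ is dense. (A window that passes the end of the stream contains all remaining occurrences, of which there are at least $K$.) Take $A=\{1,\dots,\lceil\epsilon j/8\rceil\}$. The resulting count is at least $f_u-\epsilon j/8$.

*Adversarial $u$ in a $\tau$-random stream.* The other items of the bucket are lighter than $u$, so they are adversarial too. Use the run with $K=W=1$, in which every occurrence is dense and $w'_v=w_v$. Take the same $A$ as for random $u$.

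Each repetition succeeds for $u$ with probability at least $3/8$. A union bound over $u$ finishes the proof. ∎

The proof applies unchanged if the algorithm ignores all items outside a set $V$ chosen independently of its coins. The quantities $N$ and $M$ are then computed over $V$.

### 5.2 Estimating the profile

Call a frequency $x$ of the stream *$s$-hidden* if $M(x)>sN(x)x^2$.

**Proposition 5.1.** *A one-pass algorithm using $s\cdot\mathrm{poly}(\epsilon^{-1}\log n)$ bits outputs a profile $\tilde f$, with tail counts $\tilde N$, such that on every $\tau$-random stream, with high probability:*

1. *$\tilde N(x)\le N(x)$ for all $x$;*
2. *$\tilde N((1-\epsilon)x)\ge(1-\epsilon)N(x)$ for every frequency $x$ that is not $s$-hidden.*

Put $\ell=\lceil\log_2n\rceil$, $\eta=\epsilon/(2\ell+4)$ and $k=\lceil C\epsilon^{-2}\log n\rceil$.

> **Algorithm 2 (Profile).**
> 1. For each $\theta\in\{1,1/2,\dots,2^{-\ell}\}$, sample a set $V_\theta$ containing each item with probability $\theta$, using $\Theta(\log n)$-wise independence.
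> 2. For each $\theta$ and each $j=(1-\eta)^in\ge1/2$, run the algorithm of Theorem 1.1 on $V_\theta$ with threshold $j$, accuracy $\eta$ and space parameter $40ks$. Let $c$ be the number of listed items with counter at least $y=(1-\eta)j$.
> 3. If $\theta=1$, record the *certificate* "$N(y)\ge c$". If $\theta<1$ and $c\ge k$, record "$N(y)\ge(1-\epsilon/4)c/\theta$".
>
> **Output:** for each integer $x\ge1$, let $\tilde N(x)$ be the largest bound certified for some $y>x-1$, rounded up. If there is none, let $\tilde N(x)=0$.

*Proof.* The output is a nonincreasing step function with at most one step per certificate, so it fits in the stated space. Apply Fact 3.2 with $\delta=\epsilon/8$ to the number of sampled items above each threshold. Counters never overestimate, so with high probability every certificate is true. This gives (1).

Let $x$ be a frequency that is not hidden. Consider the $\ell+1$ largest thresholds $j\le x$. Since $1\le N(j)\le n$, one of them satisfies $N((1-\eta)j)\le2N(j)$. This $j$ also has $(1-\eta)j\ge(1-\epsilon/2)x$. Therefore
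$$N((1-\eta)j)+M(j)/j^2\le2N(j)+2M(x)/x^2\le4sN(j).$$

Take the largest $\theta$ with $\theta N(j)\le4k$. Each item contributes at most $2$ to the left side above. By Fact 3.2, the same expression over $V_\theta$ is at most $40ks$ with high probability. So by Theorem 1.1, $c$ counts every sampled item of frequency at least $j$.

If $\theta=1$, then $c\ge N(j)$. Otherwise $\theta N(j)>2k$, and $c\ge(1-\epsilon/8)\theta N(j)\ge k$. In both cases the certified bound is at least $(1-\epsilon)N(x)$, at a point $y\ge(1-\epsilon)x$. This gives (2). ∎

## 6 Lower bounds

We describe a stream by giving each occurrence a time in $[0,1)$ and listing occurrences in time order. Items are named by a uniformly random injection into $U$. A sum of streams is their union, on disjoint sets of items. The symbol $[x]$ now denotes a new item with $x$ independent uniform times. We write $\mathcal A(X)$ for the law of the output of $\mathcal A$ on $X$.

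**Lemma 6.1 (Padding).** *Let $x,g,t\le n$, where $x\ge1$ is an integer, $g$ is a power of two and $t>0$. Let $\omega\in\{g,g^2\}$. There is a random stream $\mathcal P$ of at most $t$ items, each of frequency at most $g$, with these properties.*

1. *Given their number, the occurrences of $\mathcal P$ have independent uniform times. If $\omega=g$, this remains true given the item of each occurrence.*
2. *For every independent stream $B$ and every $p$-pass, $S$-bit algorithm $\mathcal A$,*
$$d_{TV}\big(\mathcal A(B+\mathcal P+[x]),\,\mathcal A(B+\mathcal P)\big)\le O(pS\log^4n)\cdot\frac{\max(x,g)^2}{t\,\omega}.$$

We prove this for $\omega=g$ in Section 6.2 and for $\omega=g^2$ in Section 6.3.

### 6.1 Linearization

Fix the coins of $\mathcal A$. For a time interval $J$, let $\Pi_J$ list the memory states at the two ends of $J$ in every pass. This is the transcript of a $2pS$-bit protocol between a player holding the inside of $J$ and a player holding the outside.

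For disjoint intervals $J_1,\dots,J_k$, let $\Sigma$ consist of all the $\Pi_{J_a}$ and the final state. Suppose that the contents of the intervals and of their complement are independent, and that each interval has a default law and an alternative law. Let $P_A$ be the law of $\Sigma$ when the intervals indexed by $A$ use the alternative. The event $\Sigma=\mu$ is an intersection of events, one for each interval and one for the complement. So
$$P_A(\mu)=q_0(\mu)\prod_{a=1}^k q_a(\mu,\mathbf 1[a\in A])\tag{2}$$
for nonnegative functions $q_a$. Write $\emptyset$ for the all-default choice, $P_a=P_{\{a\}}$, and $H(A)=h^2(P_A,P_\emptyset)$.

**Lemma 6.2.** *For distributions of the form (2),*
$$\Big\|P_{\{1,\dots,k\}}-P_\emptyset-\sum_a(P_a-P_\emptyset)\Big\|_1\le21\lceil\log_2k\rceil\sum_aH(\{a\}).$$

*Proof.* Put $u_A=\sqrt{P_A}-\sqrt{P_\emptyset}$. For disjoint $A,A'$, we first show that $D=P_{A\cup A'}-P_A-P_{A'}+P_\emptyset$ satisfies
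$$\|D\|_1\le6\big(H(A)+H(A')\big).\tag{3}$$

At a fixed $\mu$, (2) lets us write $P_\emptyset,P_A,P_{A'},P_{A\cup A'}$ as $l_0r_0,\ l_1r_0,\ l_0r_1,\ l_1r_1$. Then $D=(l_1-l_0)(r_1-r_0)$. Suppose $D<0$, say with $l_1<l_0$ and $r_1>r_0$. Use
$$r_1-r_0=(\sqrt{r_1}-\sqrt{r_0})^2+2\sqrt{r_0}(\sqrt{r_1}-\sqrt{r_0}),\qquad l_0-l_1\le\min\{l_0,\ 2\sqrt{l_0}(\sqrt{l_0}-\sqrt{l_1})\}.$$
These give $-D\le u_{A'}^2+4|u_Au_{A'}|\le3(u_A^2+u_{A'}^2)$ at $\mu$. Since $D$ sums to zero, its norm is twice its negative part, and (3) follows.

Next we merge indices in pairs, following Jayram [Jay09]. Pad $k$ to a power of two with indices that have no effect. By (2), $P_AP_{A'}=P_{A\cup A'}P_\emptyset$, so $H(A\cup A')=\|u_A-u_{A'}\|_2^2$. For $b$ disjoint groups $A_1,\dots,A_b$,
$$\sum_{i<i'}\|u_{A_i}-u_{A_{i'}}\|_2^2\le b\sum_iH(A_i).$$
A random perfect matching contains each pair with probability $1/(b-1)$. So some matching merges the groups while multiplying $\sum H$ by at most $b/(b-1)$.

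Start from singletons and merge until one group remains. As $\prod_{i\ge1}(1-2^{-i})^{-1}<3.5$, we always have $\sum H\le3.5\sum_aH(\{a\})$. By (3), each of the $\lceil\log_2k\rceil$ rounds changes $\sum_i(P_{A_i}-P_\emptyset)$ by at most $21\sum_aH(\{a\})$ in norm. ∎

### 6.2 Random padding

We need a form of the information bound for disjointness [BJKS04] in which one player's input is revealed at the end.

**Lemma 6.3.** *Let the pairs $(\alpha_i,\beta_i)$ be independent and uniform on $\{00,01,11\}$. Let $\Pi$ be the transcript of a deterministic $c$-bit protocol between players holding $\alpha$ and $\beta$. Condition on $\beta_{-i}$, and consider the laws of $\Pi$ when pair $i$ is set to $10$ and to $00$. Let $D_i$ be the expectation, over $\beta_{-i}$, of $h^2$ between them. Then $\sum_iD_i\le54c$.*

*Proof.* Let $Y_i=(\beta_{<i},\alpha_{>i})$. Let $Q_{ab}$ be the law of $\Pi$ given $Y_i$, with pair $i$ set to $ab$. By independence of the pairs and the chain rule,
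$$\sum_iI(\alpha_i;\Pi\mid\beta_i,Y_i)\le\sum_iI(\alpha_i;\Pi\mid\beta,\alpha_{>i})\le c .$$
Symmetrically, $\sum_iI(\beta_i;\Pi\mid\alpha_i,Y_i)\le c$.

Put $d_1=h(Q_{11},Q_{01})$ and $d_2=h(Q_{01},Q_{00})$. The event $\beta_i=1$ has probability $2/3$ and leaves $\alpha_i$ uniform. The event $\alpha_i=0$ has probability $2/3$ and leaves $\beta_i$ uniform. So (1) gives $\sum_i\mathbb Ed_1^2\le6c$ and $\sum_i\mathbb Ed_2^2\le6c$.

Given $Y_i$, the remaining inputs $\alpha_{<i}$ and $\beta_{>i}$ are independent. Thus the joint law of $(\Pi,\beta_{>i})$ has the form $\phi_a(\pi)\psi_b(\pi,\beta_{>i})$. It follows that $Q_{10}Q_{01}=Q_{11}Q_{00}$, and so $h(Q_{10},Q_{01})=h(Q_{11},Q_{00})\le d_1+d_2$. Hence
$$h^2(Q_{10},Q_{00})\le(d_1+2d_2)^2\le3d_1^2+6d_2^2 .$$

The cases $10$ and $00$ share the factor $\psi_0$, so revealing $\beta_{>i}$ does not change their distance. Forgetting $\alpha_{>i}$ can only decrease it. Therefore $D_i\le\mathbb E[3d_1^2+6d_2^2]$, and summing proves the lemma. ∎

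**Construction for $\omega=g$.** If $t<2$, Lemma 6.1 is trivial with empty padding. Otherwise let $r=\lfloor t/2\rfloor$, and take $r$ *pool items*. Each has an activity bit, equal to $1$ with probability $2/3$, and $g$ *slots*. Each slot has a uniform time and a fair *switch*. All these choices are independent. A slot is an occurrence if its switch and its item's activity bit are both $1$.

Add $Z$ further items distributed as $[g]$, where $Z$ is uniform in $\{1,\dots,r\}$. This is $\mathcal P$, and property (1) of Lemma 6.1 is clear.

For an interval $J$ and a time $\sigma\in J$, condition on everything except the switches of the slots in $J$. Consider the laws of $\Pi_J$ with and without one occurrence of a new item at time $\sigma$. Let $\xi(J,\sigma)$ be the expectation of $h^2$ between them.

**Claim 6.4.** *If $|J|\le1/(2g)$ and $\sigma$ is uniform in $J$, then $\mathbb E_\sigma\,\xi(J,\sigma)=O\big(pS/(rg|J|)\big)$.*

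*Proof.* Add an $(r+1)$-st pool item. Call a pool item *special* if exactly one of its slots lies in $J$. This has probability $g|J|(1-|J|)^{g-1}\ge g|J|/2$.

For special $i$, let $\beta_i$ be its activity bit, and let $\alpha_i$ indicate that its slot in $J$ is an occurrence. Condition on all randomness except the activity bits of the special items and their switches in $J$. The pairs $(\alpha_i,\beta_i)$ are distributed as in Lemma 6.3. The inside of $J$ depends only on $\alpha$, and the outside only on $\beta$. So $\sum_iD_i\le108pS$, where we put $D_i=0$ for items that are not special.

The pool items are exchangeable, because their names are random. Hence $\mathbb ED_{r+1}\le108pS/r$.

Given that item $r+1$ is special, its slot in $J$ has a uniform time $\sigma$. Setting its pair to $00$ removes the item. Setting it to $10$ leaves exactly one occurrence, at time $\sigma$. The conditioning in $D_{r+1}$ is finer than that in $\xi$. By data processing, $\mathbb ED_{r+1}\ge(g|J|/2)\,\mathbb E_\sigma\xi(J,\sigma)$. ∎

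Let $\Delta_x=\mathcal A(B+\mathcal P+[x])-\mathcal A(B+\mathcal P)$, a signed measure on outputs.

**Claim 6.5.** $\displaystyle\|\Delta_x-x\Delta_1\|_1\le O(pS\log^2n)\Big(\frac xr+\frac{x^2}{rg}\Big).$

*Proof.* Let $\sigma_1,\dots,\sigma_x$ be the times of the new item. Let $J_a$ be the largest dyadic interval of length at most $1/(2g)$ that contains $\sigma_a$ and none of the other times. These intervals are disjoint.

Condition on everything except the switches. Then (2) holds, with the alternative in $J_a$ being the insertion of the occurrence at $\sigma_a$. Apply Lemma 6.2, pass from $\Sigma$ to the output, and average. Each $P_a-P_\emptyset$ becomes $\Delta_1$, since $\sigma_a$ is uniform. So
$$\|\Delta_x-x\Delta_1\|_1\le O(\log n)\sum_a\mathbb EH(\{a\}).$$

When only occurrence $a$ can be inserted, $\Sigma$ is determined by $\Pi_{J_a}$ and the switches outside $J_a$. Data processing therefore gives $\mathbb E[H(\{a\})\mid\sigma_1,\dots,\sigma_x]\le\xi(J_a,\sigma_a)$.

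If $|J_a|=\lambda<1/(2g)$, the parent of $J_a$ contains another of the times. Given $\sigma_a$, this has probability at most $2x\lambda$. We now sum over the dyadic lengths $\lambda$ to bound $\mathbb E\,\xi(J_a,\sigma_a)$.

- The length $1/(2g)$ contributes $O(pS/r)$, by Claim 6.4.
- Each of the $O(\log n)$ smaller lengths $\lambda\ge1/(rg)$ contributes $2x\lambda\cdot O(pS/(rg\lambda))=O(pSx/(rg))$.
- All remaining lengths together contribute $O(x/(rg))$, since $\xi\le2$.

Summing over $a$ proves the claim. ∎

Adding $[g]$ merely replaces $Z$ by $Z+1$, so $\|\Delta_g\|_1\le2/r$. Claim 6.5 with $x=g$ now gives $\|\Delta_1\|_1=O(pS\log^2n)/r$. Using the claim again for general $x$,
$$\|\Delta_x\|_1\le O(pS\log^2n)\cdot\frac{\max(x,g)^2}{tg}.\tag{4}$$
This proves Lemma 6.1 for $\omega=g$.

### 6.3 Adversarial padding

Let $C$ be a large constant. If $g<C^2\log^2n$, then (4) already proves Lemma 6.1 for $\omega=g^2$. So assume $g\ge C^2\log^2n$, and put
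$$T=\lceil4Cx\log n/g\rceil,\qquad r=\lfloor t/(2T)\rfloor .$$
If $r=0$, the lemma is trivial with empty padding.

Divide time into $T$ equal intervals $J_1,\dots,J_T$. A *shattered copy* of $[x]$ has $x$ occurrences at independent uniform times, and its own set of $T$ labels. Its occurrences in $J_a$ form a *chunk*. Each chunk independently receives a uniform label from the set, and each label in use is an item. If instead all chunks receive the same uniform label, we call the copy *glued*. A glued copy is distributed as $[x]$.

**Claim 6.6.** *Add $r'+1$ shattered copies to an independent stream, where $r'\ge r$. Gluing the first copy changes the law of the output by $O(pST\log n/r)$ in total variation.*

*Proof.* Condition on all randomness $\Omega$ other than the chunk labels. The intervals then have independent contents. Let $\lambda_{i,a}$ be the label of the chunk of copy $i$ in $J_a$.

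For a label $u$ of the first copy, let $P_A^u$ be the law of $\Sigma$ when $\lambda_{1,a}$ is set to $u$ for all $a\in A$. These laws have the form (2). Moreover $\mathbb E_uP_a^u=P_\emptyset$, so the linear terms in Lemma 6.2 cancel on averaging over $u$. Together with (1), this bounds the distance by
$$O(\log n)\sum_aI(\lambda_{1,a};\Sigma\mid\Omega).$$

Let $\Lambda_a$ denote the chunk labels outside $J_a$. They are independent of $\lambda_{1,a}$, and with $\Pi_{J_a}$ and $\Omega$ they determine $\Sigma$. So the $a$-th term is at most $I(\lambda_{1,a};\Pi_{J_a}\mid\Omega,\Lambda_a)$. The labels inside $J_a$ are independent, and hence
$$\sum_iI(\lambda_{i,a};\Pi_{J_a}\mid\Omega,\Lambda_a)\le2pS .$$
The copies are exchangeable, so each summand is at most $2pS/r$. ∎

**Construction for $\omega=g^2$.** Let $\mathcal P$ consist of $r+Z$ shattered copies, where $Z$ is uniform in $\{1,\dots,r\}$. It has at most $2rT\le t$ items, and its times are independent and uniform.

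By Fact 3.2, with high probability every chunk has at most $g/(C\log n)$ occurrences, and every label is given to at most $C\log n$ chunks. Then all frequencies are at most $g$. If this fails for a copy, we spread its occurrences evenly over its $T$ labels instead. This correction changes the distances below by $O(1/n)$.

By Claim 6.6, we can replace $[x]$ by one more shattered copy. That replaces $Z$ by $Z+1$, at a further cost of $1/r$. The total is
$$O(pST^2\log n/t)=O(pS\log^3n)\cdot\frac{\max(x,g)^2}{tg^2}.$$
This completes the proof of Lemma 6.1. ∎

### 6.4 Proof of Theorem 1.2

A *class* $\gamma$ consists of the items with frequency in a dyadic range $[g,2g)$ and a given type, random or adversarial. Let $n_\gamma$ be its size. Put $\omega_\gamma=g$ for a random class and $\omega_\gamma=g^2$ for an adversarial class. Each item of the class has weight between $\omega_\gamma$ and $4\omega_\gamma$. There are $O(\log n)$ classes, so one of them has $n_\gamma\omega_\gamma=\Omega(M/\log n)$.

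Let $B$ consist of the given items, at independent uniform times. Take $\mathcal P$ from Lemma 6.1 with the scale $g$ of this class and with $x=j$, $t=n_\gamma$, $\omega=\omega_\gamma$. Give the items of $\mathcal P$ the type of $\gamma$. Their total weight is at most $n_\gamma\omega_\gamma\le M$.

All occurrences in $B+\mathcal P+[j]$ have independent uniform times. So this is a partially random stream of the required kind.

Suppose an algorithm finds the item of frequency $j$ with probability $2/3$. Add one pass that counts the reported item, and accept if its frequency is $j$. This accepts $B+\mathcal P+[j]$ with probability at least $2/3$, and never accepts $B+\mathcal P$. Lemma 6.1 gives $2/3\le O(pS\log^5n)\,j^2/M$. ∎

**Remark 6.7 (Fixing the multiset first).** In Section 6.3, the frequencies of the padding depend on its times. The following variant proves Theorem 1.2 in the model of [VY25], where the whole multiset is chosen before any positions.

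Place the given random items first, and split the $F\ge n_\gamma g$ remaining positions into $T$ consecutive groups of nearly equal size. For each of $r+1$ copies, independently draw the group counts of a uniform $j$-subset of these positions. Place the copies uniformly on disjoint positions with these counts, and fill the rest with the given adversarial items. Glue the first copy and shatter the others.

There is room with high probability, because each count is $O(j/T)$ and $(r+1)j=O(F/\log n)$. If there is no room, place the first copy as planned and the others anywhere.

The glued copy is uniformly placed. The frequencies of the other copies depend only on their own counts and labels, so they are independent of the positions of all random items. The copies are exchangeable, and the proof of Claim 6.6 applies with the groups as intervals. After the first copy is shattered, with high probability no item has frequency $j$. The same bound follows.

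### 6.5 Proof of Theorem 1.3

Run Algorithm 2 with parameter $s'=s\,(\epsilon^{-1}\log n)^{c}$, for a large constant $c$. Assume that the conclusions of Proposition 5.1 hold. We prove the theorem with $3\epsilon$ in place of $\epsilon$, which suffices after rescaling.

Sort the profiles as $f_1\ge f_2\ge\cdots$ and $\tilde f_1\ge\tilde f_2\ge\cdots$, padding with zeros. Then $\tilde f_i\le f_i$ for all $i$. Call rank $i$ *hidden* if $f_i$ is $s'$-hidden. Since $N(f_i)\ge i$, every hidden rank satisfies
$$\frac{f_i^2}{M(f_i)}<\frac1{s'i}.\tag{5}$$
Let $v$ consist of the $f_i$ at ranks that are not hidden. Let $e$ and $\tilde e$ consist of the $f_i$ and the nonzero $\tilde f_i$ at hidden ranks. Thus $f=v+e$.

*The profile $v+\tilde e$ is close to $\tilde f$.* It dominates $\tilde f$ rank by rank, so $N_{v+\tilde e}\ge\tilde N$. For the other direction, fix $x$. Let $i^*$ be the largest non-hidden rank with $f_{i^*}\ge x$, or $0$ if there is none. Then $N_{v+\tilde e}(x)\le\max(i^*,\tilde N(x))$. By Proposition 5.1, $i^*\le\tilde N((1-\epsilon)x)/(1-\epsilon)$. Hence
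$$\tilde N(x)\le N_{v+\tilde e}(x)\le\frac{\tilde N((1-\epsilon)x)}{1-\epsilon}.\tag{6}$$

*Each hidden item has a heavy class of $v$ below it.* By (5), the hidden items lighter than $x$ have total weight at most
$$\sum_i\frac{M(x)}{s'i}\le\frac{M(x)}2 .$$
So for each hidden rank $i$, the items of $v$ lighter than $f_i$ have weight at least $M(f_i)/2$. It follows that some class $\gamma(i)$ of $v$, with scale $g\le f_i$, satisfies
$$n_{\gamma(i)}\,\omega_{\gamma(i)}=\Omega\big(M(f_i)/\log n\big).\tag{7}$$

*The two streams.* Round each element of $e$ and $\tilde e$ down to the grid $\{\lceil(1+\epsilon)^a\rceil:a\ge0\}$. This loses a factor of at most $1+\epsilon$. There are $\Gamma=O(\epsilon^{-1}\log^2n)$ pairs $(\gamma,x)$ consisting of a nonempty class of $v$ and a grid value $x\le n$.

For each pair, take an independent padding from Lemma 6.1 with the scale of $\gamma$, with $\omega=\omega_\gamma$, and with $t=\epsilon n_\gamma/\Gamma$. Let $\mathcal P$ be their sum. Give the items of $v$, $e$ and $\tilde e$ independent uniform times, and set
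$$X=v+e+\mathcal P,\qquad\tilde X=v+\tilde e+\mathcal P .$$

For each class, we added at most $\epsilon n_\gamma$ items, none more frequent than any item of the class. So $N_{\mathcal P}\le\epsilon N_v$. Together with (6), this shows that the two profiles are $3\epsilon$-close to $f$ and $\tilde f$. It also shows that both lengths are at most $2n$.

All times are independent and uniform. The only items that depend on the times pad an adversarial class, and they have frequency below $\tau$. So $X$ and $\tilde X$ are $\tau$-random.

*Indistinguishability.* Remove the items of $e$ from $X$ one at a time. To remove the item of rank $i$, with rounded frequency $x\le f_i$, apply Lemma 6.1 to the padding of the pair $(\gamma(i),x)$. Everything else serves as $B$. By (7) and (5), the total change in the law of the output is at most
$$\sum_{i\text{ hidden}}O(pS\log^5n)\,\frac{\Gamma}{\epsilon}\cdot\frac{f_i^2}{M(f_i)}\le O\Big(\frac{pS\log^8n}{\epsilon^2s'}\Big)\le\frac1{20}.$$
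The same bound holds for removing $\tilde e$ from $\tilde X$, because $\tilde f_i\le f_i$. Both processes end at $v+\mathcal P$, and the theorem follows. ∎

*Proof of Corollary 1.4.* On $X$, the given algorithm is within a factor $\alpha(1+\delta)$ of $\Phi(f)$ with probability at least $2/3$. On $\tilde X$, it is within the same factor of $\Phi(\tilde f)$ with probability at least $2/3$. So the latter event also has probability at least $2/3-1/10$ on $X$. These probabilities sum to more than $1$, so some output is within $\alpha(1+\delta)$ of both values. ∎
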